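# A short proof of the lattice-homological criteria for Cohen–Macaulay type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hof and Némethi characterized the reduced curve germs of finite and of tame Cohen–Macaulay type by their lattice weights and minimal spectral cycles. We give a short proof of their theorems in full. Both sides of each equivalence are computed from the first order at which the local ring differs from a power series ring in one general function.

## 1. Introduction

### Notation

Let $C$ be a reduced complex-analytic curve germ with branches $C_1,\dots,C_r$, local ring $(\mathcal O,\mathfrak m)$ and normalization $B=\prod_i\mathbb C\{t_i\}$. Let $v_i$ be the order in $t_i$, and let $m_i=\min v_i(\mathfrak m)$ be the multiplicity of $C_i$. Put $m=(m_1,\dots,m_r)$, $n=\sum m_i$ and $\delta=\dim B/\mathcal O$.

For $\ell\in\mathbb N^r$ put $|\ell|=\sum\ell_i$ and
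$$I_\ell=\prod_i t_i^{\ell_i}\mathbb C\{t_i\},\qquad F(\ell)=\mathcal O\cap I_\ell,\qquad h(\ell)=\dim\mathcal O/F(\ell),\qquad w(\ell)=2h(\ell)-|\ell|.$$
Thus $w$ is the weight function $w_0^C$ of [HN].

Let $S_N$ be the union of the lattice cubes in $\mathbb R^r_{\ge0}$ whose vertices all satisfy $w\le N$. Let $X_d$ be the union of those whose vertices all satisfy $|\ell|\ge d$. For $n\ge3$, $j\ge1$ and $N=1-(n-2)j$, the group of *minimal spectral 1-cycles of weight $N$* is
$$\mathfrak M_{1,N}=H_1(S_N\cap X_{jn},\,S_N\cap X_{jn+1};\mathbb Z).$$
It has *maximal rank* if its rank is $n-1$. Note that $\mathfrak M_{1,0}$ is defined for $n=3$, and $\mathfrak M_{1,-1}$ for $n\in\{3,4\}$.

We say that $C$ *dominates* $C'$ if $\mathcal O_{C'}$ embeds in $\mathcal O$ as a subalgebra with the same normalization. As in [HN], the smooth germ counts as $A_0$, and tame germs are by convention of infinite Cohen–Macaulay (CM) type.

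### The theorems

**Theorem 1** (Hof–Némethi). *$C$ has finite CM type if and only if $\min w\ge-1$. More precisely:*

- *$C$ dominates a germ of type $A$ if and only if $\min w=0$. It is then itself of type $A$.*
- *$C$ dominates a germ of type $D$ but none of type $A$ if and only if $\min w=-1$ and $\mathfrak M_{1,0}\ne0$.*
- *$C$ dominates $E_6$, $E_7$ or $E_8$ but no germ of type $A$ or $D$ if and only if $\min w=-1$ and $\mathfrak M_{1,0}=0$.*

**Theorem 2** (Hof–Némethi). *$C$ is tame if and only if all of the following hold:*

- (a) *$\min w=-2$;*
- (b) *$\mathfrak M_{1,-1}\neq0$;*
- (c) *each $C_i$ dominates, and hence is, a germ of type $A$;*
- (d) *each $\hat C_i=\bigcup_{i'\ne i}C_{i'}$ dominates a germ of type $A$ or $D$.*

*A tame germ has finite growth if and only if $\mathfrak M_{1,-1}$ has maximal rank.*

Theorem 3 of [HN] restates these results in terms of the motivic Poincaré series. We prove it in §6.

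### The previous proof and what is new

The only previous proof I know is in [HN], which includes three arguments for the first sentence of Theorem 1. The full proof there involves:

- weight tables for the $ADE$ germs and several $T_{pq}$ germs, obtained from Alexander polynomials and a reconstruction formula for Hilbert functions (§6);
- a case analysis using Gorenstein symmetry to bound $w$ on the remaining $T_{pq}$ (§6);
- explicit coordinate changes producing subrings of type $D$ (§8);
- a translation of the Drozd–Roiter and Drozd–Greuel overring conditions into weights and then into cycles, with cases according to the number of branches (§§7, 9, 10).

The new proof needs none of these steps. We attach to $C$ a *contact order* $a$ and a set of *directions*. Two direct computations express $\min w$ and $\mathfrak M_{1,N}$ through these data (§3). A general plane projection preserves the data, so they also determine the CM type (§4).

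The argument gives slightly more than the theorems:

- $\min w=-a$ for every germ of multiplicity 3, including the wild ones;
- an exact formula for $\mathfrak M_{1,N}$ in every multiplicity $n\ge3$;
- in Theorem 2, conditions (a) and (c) follow from (b) and (d).

Some ingredients are borrowed. Describing $h$ locally by linear forms comes from [GN]. Versions of inequality (1) and of the simplicial complexes in Lemma 2 occur in [HN, §5.3]. Plane subrings are used in special cases in [Y, Ch. 9] and [HN, §§8, 10].

### Classical inputs

The germ $T_{pq}$ is $y^p+\lambda x^2y^2+x^q=0$, where $p\le q$ and $1/p+1/q\le1/2$. In the *parabolic* cases $T_{44}$ and $T_{36}$, the constant $\lambda$ is any value giving a reduced germ. In the other cases $\lambda\ne0$.

We use two results from representation theory. Both are also inputs to [HN], and neither involves weights or cycles.

**Fact A** [GK]. *$C$ has finite CM type if and only if it dominates an $ADE$ germ.*

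**Fact B** [DG]. *A germ of infinite CM type is tame if and only if it dominates some $T_{pq}$. It is tame of finite growth if and only if it dominates a parabolic one.*

The paper [DG] is written for complete rings. We use its analytic form exactly as in [HN, §4.4].

We also need to recognize these normal forms. Say that a plane germ of multiplicity $n$ *has the $j$-form* $\Phi=\prod_{s=1}^n(y-\gamma_sx^j)$ if in some coordinates it has an equation
$$\Phi+(\text{terms of weight}>jn),\qquad \operatorname{wt}x=1,\quad \operatorname{wt}y=j.$$
The numbers $\gamma_s\in\mathbb C$ are the *roots* of the form.

**Fact C** [AGV, §16]. *A reduced plane germ of multiplicity $n$ is*

- *of type $A$ if and only if $n\le2$;*
- *of type $D$ if and only if $n=3$ and it has a 1-form without a triple root;*
- *of type $D$ or $E$ if and only if $n=3$ and it has no 2-form;*
- *a $T_{pq}$ if and only if it has a $j$-form with $(n,j)\in\{(3,2),(4,1)\}$ whose roots are at most double. It is parabolic if and only if these roots are simple.*

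Fact C is elementary, and the Appendix recalls its proof.

## 2. Contact order and directions

Call $x\in\mathfrak m$ a *parameter* if $v_i(x)=m_i$ for all $i$. A general linear combination of generators of $\mathfrak m$ is one. Fix a parameter $x$, choose the $t_i$ so that $x=(t_1^{m_1},\dots,t_r^{m_r})$, and put $R=\mathbb C\{x\}\subset\mathcal O$. Then $I_{jm}=x^jB$, and both $\mathcal O$ and $B$ are free $R$-modules of rank $n$.

Put $k(\ell)=\max_i\lceil\ell_i/m_i\rceil$. Since $R\cap I_\ell=x^{k(\ell)}R$ and $\dim B/I_\ell=|\ell|$, we have
$$h(\ell)\ge k(\ell),\qquad |\ell|-h(\ell)=\dim B/(\mathcal O+I_\ell)\le\delta. \tag{1}$$

Let $c_i^\ell:F(\ell)\to\mathbb C$ be the coefficient of $t_i^{\ell_i}$. Write $e_i$ for the unit vectors and $e_J=\sum_{i\in J}e_i$. The common kernel of the $c_i^\ell$ with $i\in J$ is $F(\ell+e_J)$, so
$$h(\ell+e_J)=h(\ell)+\operatorname{rank}\{c_i^\ell: i\in J\}. \tag{2}$$
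In particular, each unit step changes $w$ by $\pm1$.

For the rest of this section let $n\ge3$. The **contact order** $a$ is the largest $j$ such that
$$\mathcal O\subset R+x^jB,\qquad\text{equivalently}\qquad h(jm)=j.$$
We have $a\ge1$ because $\mathfrak m\subset xB$, and $a<\infty$ because $h(jm)\ge jn-\delta$. By (1), $h(\ell)\le j$ forces $\ell\le jm$. Hence
$$\text{for }|\ell|=jn:\qquad h(\ell)\le j\iff \ell=jm\text{ and }j\le a. \tag{3}$$
Subtracting a suitable element of $R$ from an element of $\mathcal O\setminus(R+x^{a+1}B)$ shows that
$$F(am)\not\subset R+x^{a+1}B. \tag{4}$$

The forms $c_1^{jm},\dots,c_r^{jm}$ all take the value 1 at $x^j$. So they are nonzero, and any two are either equal or linearly independent. For $j<a$ they are all equal, since then $F(jm)\subset\mathbb Cx^j+x^{j+1}B$.

The **direction** of the branch $C_i$ is the form $c_i=c_i^{am}$. The *multiplicity* of a direction is the sum of the $m_i$ over the branches having that direction. Put
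$$\tau=\text{the number of directions},\qquad \nu=\text{the largest multiplicity of a direction}.$$
The multiplicities add up to $n$. By (2), the numbers $a,\tau,\nu$ depend only on $h$ and $m$, and not on $x$.

Call $C_i$ and $C_{i'}$ *transverse* if some $g\in\mathfrak m$ has $v_i(g)>m_i$ and $v_{i'}(g)=m_{i'}$. This means $c_i^m\ne c_{i'}^m$; geometrically, the tangent lines differ. Thus
$$C_i,\ C_{i'}\text{ are transverse}\iff a=1\text{ and }c_i\ne c_{i'}. \tag{5}$$
Transversality is unchanged on passing to a subcurve containing both branches, since functions on a subcurve extend to $C$.

## 3. The minimal weight and the minimal cycles

**Lemma 1.** *If $n\le2$, then $\min w=0$. If $n\ge3$, then $\min w\le-(n-2)a$. Equality holds if $n=3$, or if $n=4$ and $\nu\le2$.*

*Proof.* The upper bounds come from $w(0)=0$ and $w(am)=-(n-2)a$. For the lower bounds, fix $\ell$ and put $k=k(\ell)$, so that $x^kB\subset I_\ell$.

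*Case $n\le2$.* Write $B=R+Rz$. Then $\mathcal O+I_\ell\supset R+Rx^kz$. By (1), $|\ell|-h(\ell)\le k\le h(\ell)$, so $w(\ell)\ge0$.

*Case $n=3$.* By (4) there is $u\in B\setminus(R+xB)$ with $x^au\in\mathcal O$. By Nakayama's lemma, $1,u$ extend to an $R$-basis $1,u,z$ of $B$. Then
$$\mathcal O+I_\ell\supset R\oplus Rx^au\oplus Rx^kz.$$
By (1), $|\ell|-h(\ell)\le a+k\le a+h(\ell)$, so $w(\ell)\ge-a$.

*Case $n=4$, $\nu\le2$.* Choose $i$ with $\lceil\ell_i/m_i\rceil=k$. Among the branches with direction different from $c_i$, choose $C_{i'}$ maximizing $k'=\lceil\ell_{i'}/m_{i'}\rceil$. Since $k'\le k$ and $c_i$ has multiplicity at most 2,
$$|\ell|\le2k+2k'.$$
Choose $x^au\in F(am)$ killed by $c_i$ but not by $c_{i'}$. Thus $v_i(u)>0=v_{i'}(u)$. We claim that the elements
$$x^s\quad(0\le s<k),\qquad x^su\quad(a\le s<k')$$
of $\mathcal O$ are linearly independent modulo $I_\ell$.

Write a nontrivial linear combination as $g=x^s(\alpha+\beta u+xb)$ with $b\in B$. Here $s$ is the least exponent occurring, and $\alpha,\beta$ are the coefficients of $x^s$ and $x^su$. If $\alpha\ne0$, then $s<k$ and $v_i(g)=sm_i<\ell_i$. Otherwise $\beta\ne0$, so $s<k'$ and $v_{i'}(g)=sm_{i'}<\ell_{i'}$. In both cases $g\notin I_\ell$.

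Therefore $h(\ell)\ge k+k'-a$, and $w(\ell)\ge-2a$. ∎

**Lemma 2.** *Let $n\ge3$, $j\ge1$ and $N=1-(n-2)j$. Then $\mathfrak M_{1,N}\cong\mathbb Z^{\tau-1}$ if $j=a$, and $\mathfrak M_{1,N}=0$ otherwise.*

*Proof.* Let $(\ell,J)$ be the cube with vertices $\ell+e_{J'}$ for $J'\subset J$. The relative cellular chain complex has as a basis the cubes $(\ell,J)\subset S_N$ with $|\ell|=jn$. Faces not containing $\ell$ lie in $X_{jn+1}$, so the complex is a direct sum over those $\ell$ with $|\ell|=jn$ and $w(\ell)\le N$.

The summand at $\ell$ is the augmented chain complex of the simplicial complex $K_\ell=\{J:(\ell,J)\subset S_N\}$, shifted by one degree. Hence
$$\mathfrak M_{1,N}=\bigoplus_\ell\tilde H_0(K_\ell).$$

If $\tilde H_0(K_\ell)\ne0$, then $K_\ell$ has two non-adjacent vertices $i,i'$. This means
$$w(\ell),\ w(\ell+e_i),\ w(\ell+e_{i'})\ \le\ N\ <\ w(\ell+e_i+e_{i'}).$$
Since unit steps change $w$ by $\pm1$, we get $w(\ell)=N-1$, that is, $h(\ell)=j$. By (3), $\ell=jm$ and $j\le a$.

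Now let $j\le a$, so that $w(jm)=N-1$. By (2), $K_{jm}$ has all $r$ vertices, and $i,i'$ are adjacent exactly when $c_i^{jm}=c_{i'}^{jm}$. So $K_{jm}$ has one component if $j<a$, and $\tau$ components if $j=a$. ∎

## 4. The Cohen–Macaulay type

We first identify the invariants of §2 for plane curves.

**Lemma 3.** *A reduced plane germ with $n\ge3$ has a $j$-form if and only if $j\le a$. For $j<a$, all roots of any $j$-form coincide. For $j=a$, the multiplicities of the roots are those of the directions.*

*Proof.* Take any coordinates $x,y$ in which the equation $f$ contains the monomial $y^n$. Coordinates exhibiting a $j$-form are of this kind. By Weierstrass preparation we may assume that $f$ is a monic polynomial of degree $n$ in $y$; this does not alter a $j$-form. Then $\mathcal O=R[y]$ has rank $n$ over $R=\mathbb C\{x\}$. So $x$ is a parameter, and $f$ is the characteristic polynomial of $y$ acting on $B$.

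If all terms of $f$ have weight at least $jn$, then $y/x^j$ is integral over $R$. Hence $y\in x^jB$ and $j\le a$. Conversely, if $j\le a$, we can arrange $y\in x^jB$ by subtracting an element of $xR$ from $y$.

Whenever $y=x^ju$ with $u\in B$, we have
$$x^{-jn}f(x,x^jU)=\det(U-u\mid B)\equiv\prod_i\bigl(U-c_i^{jm}(y)\bigr)^{m_i}\pmod x .$$
So $f$ has a $j$-form, with roots $c_i^{jm}(y)$ counted $m_i$ times. Finally, $F(jm)=x^jR+y\mathcal O$, so two of the forms $c_i^{jm}$ are equal exactly when they agree at $y$. ∎

Next we compare the invariants under domination. Primes refer to $C'$.

**Lemma 4.**

1. *If $C$ dominates $C'$, then $m\le m'$. If also $n\ge3$, then $(n,a,\nu)\le(n',a',\nu')$ lexicographically.*
2. *If $n\ge3$, then $C$ dominates a plane germ with the same $(n,a,\nu)$.*

*Proof.* 1. The inclusion $\mathfrak m'\subset\mathfrak m$ gives $m\le m'$. If $n=n'$, then $m=m'$ and a parameter for $C'$ is one for $C$. So $\mathcal O'\subset\mathcal O$ gives $a\le a'$. If also $a=a'$, then each $c_i'$ is a restriction of $c_i$, so $\nu\le\nu'$.

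2. Consider three conditions on $y\in F(am)$:

- (i) $y\notin R+x^{a+1}B$;
- (ii) distinct directions take distinct values at $y$;
- (iii) $y$ generates the algebra $B[1/x]$ over the field $R[1/x]$.

Each can be met separately. For (i) use (4), and for (ii) avoid finitely many hyperplanes. For (iii), note that $B[1/x]$ is a finite product of finite separable extensions of an infinite field. It therefore has a primitive element, which we multiply by a high power of $x$ to bring it into $F(am)$.

On the complex span of three such elements, each condition is nonempty and Zariski open; (iii) is the nonvanishing of a discriminant. So some $y$ satisfies all three.

By (iii), $R[y]\subset\mathcal O$ is the ring of a plane germ with normalization $B$. It has parameter $x$ and multiplicities $m_i$. Its contact order is $a$ by (i), and it has the same $\nu$ by (ii). ∎

**Proposition 5.** *$C$ dominates a germ of type $A$ if and only if $n\le2$, and it is then of type $A$. For $n\ge3$:*

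1. *$C$ has finite type if and only if $(n,a)=(3,1)$. It dominates a germ of type $D$ if and only if in addition $\nu\le2$.*
2. *$C$ is tame if and only if $(n,a)\in\{(3,2),(4,1)\}$ and $\nu\le2$. It then has finite growth if and only if $\nu=1$.*

*Proof.* If $n\le2$, then $\mathcal O=R+Ry$ for some $y\in\mathfrak m$. So $C$ is plane, hence of type $A$. Conversely, a germ dominating one of type $A$ has $n\le2$ by Lemma 4(1).

Let $n\ge3$. By Lemma 3 and Fact C, the four numerical conditions in the statement characterize, among *plane* germs, the germs of type $D$ or $E$, those of type $D$, the $T_{pq}$, and the parabolic germs.

Part 1 now follows from Fact A. Lemma 4(2) gives the "if" statements, and Lemma 4(1) gives the "only if" statements.

A germ satisfying the numerical condition in part 2 has infinite type by part 1. So Lemma 4(2) and Fact B give both "if" statements of part 2.

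Conversely, let $C$ have infinite type and dominate $C'=T_{pq}$. We claim that $n=n'$. Otherwise $n=3$, $n'=4$ and $m=m'-e_i$ for some $i$. Since $a'=1$ and $\nu'\le2$, some branch $i'$ is transverse to branch $i$ in $C'$. So there is $g\in\mathfrak m'\subset\mathfrak m$ with
$$v_i(g)>m_i'>m_i,\qquad v_{i'}(g)=m'_{i'}=m_{i'}.$$
The two branches are therefore transverse in $C$. By (5) we get $a=1$, so $C$ has finite type, a contradiction.

Thus $n=n'$. Since $(n,a)\ne(3,1)$, Lemma 4(1) gives $a=a'$ and $\nu\le\nu'\le2$. If $C'$ is parabolic, then $\nu\le\nu'=1$. With Fact B, this proves both "only if" statements. ∎

## 5. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* By Lemma 1, $\min w=0$ exactly when $n\le2$, and $\min w=-1$ exactly when $(n,a)=(3,1)$. Proposition 5 and Fact A then give the criterion for finite type and the first item.

If $(n,a)=(3,1)$, Lemma 2 gives
$$\mathfrak M_{1,0}\ne0\iff\tau\ge2\iff\nu\le2.$$
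With Proposition 5, this is the second item. The third follows from Fact A by elimination. ∎

*Proof of Theorem 2.* By Proposition 5, $C$ is tame exactly when $n\ge3$, $(n-2)a=2$ and $\nu\le2$.

Suppose that $C$ is tame. Lemma 1 gives (a). Since $\nu<n$, we have $\tau\ge2$, and Lemma 2 gives (b). Since $m_i\le\nu\le2$, (c) holds.

For (d), if $\hat C_i$ has multiplicity at most 2, it is of type $A$. Otherwise $n=4$, $a=1$, and $\hat C_i$ has multiplicity $3>\nu$. It then contains two transverse branches, so it dominates a germ of type $D$ by (5) and Proposition 5.

Conversely, (a) and Lemma 1 give $n\in\{3,4\}$, which is exactly the range in which $\mathfrak M_{1,-1}$ is defined. From now on we use only (b) and (d). By Lemma 2, (b) gives $(n-2)a=2$ and $\tau\ge2$. Hence $\nu\le n-1\le3$.

Suppose that $\nu=3$. Then $n=4$, $a=1$, and the branches having the triple direction form some $\hat C_i$. This subcurve has multiplicity 3 and no pair of transverse branches. By (5) and Proposition 5 it dominates no germ of type $A$ or $D$, contrary to (d). So $\nu\le2$, and $C$ is tame.

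Finally, a tame germ has finite growth exactly when $\nu=1$, that is, when $\tau=n$. By Lemma 2 this says that $\mathfrak M_{1,-1}$ has rank $n-1$. ∎

## 6. The motivic Poincaré series

Following [HN], define
$$\mathfrak p_\ell(q)=\frac1{1-q}\sum_{J\subset\{1,\dots,r\}}(-1)^{|J|}q^{h(\ell+e_J)},\qquad P(t,q)=\sum_\ell\mathfrak p_\ell(q)\,t^{|\ell|}=\sum_{d,s}\pi_{d,s}\,t^dq^s.$$
Put $f^C(\omega)=P(\omega^{-1},\omega^2)$, and let $\mu^C$ be the least positive exponent of $t$ occurring in $P$.

**Theorem 3.** *We have $\operatorname{ord}f^C=\min w$ and $\mu^C=n$. Moreover:*

- *if $n=3$, then $\operatorname{rk}\mathfrak M_{1,0}=-\pi_{3,2}$ and $\operatorname{rk}\mathfrak M_{1,-1}=\max(0,-\pi_{6,3})$;*
- *if $n=4$, then $\operatorname{rk}\mathfrak M_{1,-1}=-\pi_{4,2}$.*

These groups are free of rank at most $n-1$ by Lemma 2. Substituting the identities, for $C$ and its subcurves, into Theorems 1 and 2 therefore gives [HN, Theorem 3], including its bounds on the coefficients.

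One misprint must be corrected there: $\pi_{4,3}$ should read $\pi_{4,2}$, in agreement with [HN, §11.2]. For example, $T_{44}$ has $\mathfrak p_m=q-3q^2$.

*Proof.* Use (2). If some $c_i^\ell$ is zero, the terms for $J$ and $J\cup\{i\}$ cancel in pairs, so $\mathfrak p_\ell=0$.

Otherwise, let $b$ be the number of proportionality classes among the $c_i^\ell$. The sets $J$ of rank one are the nonempty subsets of a single class, so
$$\mathfrak p_\ell=q^{h(\ell)}\,\frac{1-bq+\cdots}{1-q}=q^{h(\ell)}\bigl(1-(b-1)q+\cdots\bigr). \tag{6}$$
This case occurs exactly when some $g\in\mathcal O$ has order vector $(v_i(g))_i=\ell$, as one sees by taking $g$ general in $F(\ell)$. Hence $\mu^C=n$.

By (6), each such $\ell$ contributes $\omega^{w(\ell)}(1+\cdots)$ to $f^C$. The sum is well defined because $w(\ell)\ge|\ell|-2\delta$. Every minimizer of $w$ contributes, since $c_i^\ell=0$ would give $w(\ell+e_i)<w(\ell)$. Thus $\operatorname{ord}f^C=\min w$.

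Now let $n\ge3$ and $N=1-(n-2)j$.

If $j\le a$, every element of $\mathcal O\subset R+x^jB$ has order vector either $sm$ with $s<j$, or at least $jm$. So only $\ell=jm$ contributes to the coefficient of $t^{jn}$. By (6) and Lemma 2, $\pi_{jn,j+1}=-\operatorname{rk}\mathfrak M_{1,N}$. This case always includes $j=1$.

If $j>a$, then (3) gives $h(\ell)\ge j+1$ whenever $|\ell|=jn$. So $\pi_{jn,j+1}\ge0$ by (6), while $\mathfrak M_{1,N}=0$. ∎

## Appendix. The standard proof of Fact C

The "only if" statements are read off from the normal forms. To see that types $D$ and $E$ have no 2-form, apply Lemma 3, whose proof does not use Fact C. A germ of type $D$ has at least two tangents, so $a=1$. A germ of type $E$ has a branch $y=\gamma x^s$ with $\gamma\ne0$ and $s\in\{4/3,3/2,5/3\}$, so $y\notin R+x^2B$.

For the converse, the case $n\le2$ follows from Weierstrass preparation and completing the square. In the other cases, we first write $f=\Phi+(\text{terms of higher weight})$.

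- Suppose that $n=3$, with one tangent and no 2-form. Write $f=y^3+\alpha(x)y+\beta(x)$ with $\operatorname{ord}\alpha\ge3$ and $\operatorname{ord}\beta\ge4$. Then $\operatorname{ord}\alpha=3$ or $\operatorname{ord}\beta\le5$. After scaling, and for suitable weights, $\Phi$ is $y^3+x^4$, $y^3+x^3y$ or $y^3+x^5$.
- Otherwise let $\Phi$ be the given $j$-form. If its roots are simple, a weight-preserving coordinate change turns it into $xy^2+x^3$ or a parabolic normal form. If it has a double root, such a change turns it into $xy^2$, $y^3+x^2y^2$, $y^4+x^2y^2$ or $x^2y^2$.

A weighted-homogeneous higher term $\xi\Phi_x+\eta\Phi_y$ is removed by $(x,y)\mapsto(x-\xi,y-\eta)$, at the cost of terms of still higher weight. Since $f$ is reduced, it is finitely determined, so finitely many such steps suffice.

If $\Phi$ is reduced, the top weight of its Milnor algebra is $2\operatorname{wt}\Phi-2\operatorname{wt}(xy)$. In each listed case this is at most $\operatorname{wt}\Phi$. So all higher terms can be removed, and $f$ is equivalent to $\Phi$.

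In the four non-reduced cases, $(\Phi_x,\Phi_y)$ contains every monomial of higher weight except the powers of $x$ and, for $\Phi=x^2y^2$, the powers of $y$. So $f$ is equivalent to $\Phi+\alpha(x)$, or in the last case to $x^2y^2+\alpha(x)+\beta(y)$. The added series are nonzero because $f$ is reduced.

The equation is now a combination, with unit coefficients, of the monomials in a $D$ normal form or a non-parabolic $T_{pq}$ normal form. Their exponent vectors are affinely independent. Multiplying $x$, $y$ and $f$ by suitable units therefore makes all coefficients equal to 1. ∎
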